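\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\begin{document}

\title{Edge-disjoint spiders and removable trees\\ in highly edge-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We develop an edge-disjoint version of the spider method of Maezawa, Ozeki, Yamamoto and Yashima, and apply it to trees whose deletion preserves edge-connectivity. We prove that, for every tree $T$ of order $m$, every $k$-edge-connected graph of minimum degree at least $k+m$ contains a copy $T'$ of $T$ such that deleting the vertices of $T'$ leaves a $k$-edge-connected graph. The bound is best possible for every $k\ge2$ and every $T$. It was known for $m=1$ (Mader) and $m=2$ (Yang and Tian), whereas the previous condition for general trees was that the minimum degree exceeds $4(k+m)^2$. The proof enlarges a well-connected set of vertices by means of spiders that use all edges at their branch, and it moves the tree away whenever the tree obstructs this process.
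\end{abstract}

\section{Introduction}

All graphs in this paper are finite and undirected, without loops or parallel edges. The vertex set and the minimum degree of a graph $G$ are written $V(G)$ and $\delta(G)$. A {\it copy} of a graph $T$ in $G$ is a subgraph of $G$ isomorphic to $T$, not necessarily induced. The letters $k$ and $m$ denote positive integers.

Ear decompositions construct a $2$-connected graph by attaching paths one after another. Maezawa, Ozeki, Yamamoto and Yashima~\cite{MOYY} extended this construction to higher connectivity, and used it to find spanning trees of small maximum degree in star-free graphs. We first recall their idea, then adapt it to edge-connectivity, and finally use it to determine the minimum degree that forces a removable copy of a given tree.

\subsection{Spiders and removable vertices}

A {\it $j$-spider} from a vertex $z$ to a set $X$ is the union of $j$ paths from $z$ to $X$ that share only $z$, which is called its {\it branch}. The construction in~\cite{MOYY} enlarges a set $X$ by extremally chosen spiders. It rests on the following dichotomy, valid as long as every vertex outside $X$ has a $j$-spider to $X$. Either some vertex outside $X$ can be deleted without destroying this property, or some $j$-spider to $X$ contains all neighbors of its branch.

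Vertices that can be deleted in this way are a classical subject. Chartrand, Kaugars and Lick~\cite{CKL} showed that every $k$-connected graph with minimum degree at least $\lfloor 3k/2\rfloor$ has a vertex whose deletion leaves a $k$-connected graph. For edge-connectivity a smaller degree suffices.

\begin{theorem}[Mader~\cite{M86}]\label{mader}
Every $k$-edge-connected graph $G$ with $\delta(G)\ge k+1$ has a vertex $v$ such that $G-v$ is $k$-edge-connected.
\end{theorem}

\subsection{Edge-disjoint version of a spider}

For $z\notin X$, a {\it $j$-edge-spider} from $z$ to $X$ is a family of $j$ pairwise edge-disjoint paths, called {\it legs}, each of which starts at $z$ and meets $X$ exactly in its last vertex. Legs may share vertices, including their last ones. For a non-empty set $R\subseteq V(G)$, we call $G$ {\it $k$-edge-connected to $R$} if at least $k$ edges leave every non-empty subset of $V(G)\setminus R$.

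Our key lemma (Lemma~\ref{key}) is a counterpart of the above dichotomy. It passes to a subgraph in which an edge-spider uses every edge at a prescribed branch $z$. Either this spider has $k$ legs, or the discarded vertices were not needed for connecting the other vertices to $R$. Consequently, a minimal connecting structure contains few neighbors of each vertex outside it, and this leaves room for a tree. We obtain the following theorem.

\begin{theorem}\label{rooted}
Let $T$ be a tree of order $m$, and let $G$ be a graph that is $k$-edge-connected to a non-empty set $R$. Suppose that every vertex outside $R$ has degree at least $k+m$ and that $G-R$ contains a copy of $T$. Then $G-R$ contains a copy $T'$ of $T$ such that $G-V(T')$ is $k$-edge-connected to $R$.
\end{theorem}

\subsection{Application to the existence of a removable tree}

Mader~\cite{M10} extended the theorem of Chartrand, Kaugars and Lick from a vertex to a path of order $m$, under the condition $\delta(G)\ge\lfloor 3k/2\rfloor+m-1$, and conjectured the same for every tree of order $m$. Diwan and Tholiya~\cite{DT} proved the case $k=1$, Hong and Liu~\cite{HL} proved the cases $k\le3$, and Liu, Ying and Hong~\cite{LYH} obtained the conclusion for $\delta(G)\ge3k+4m-6$.

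These results do not give a corresponding extension of Theorem~\ref{mader}, since a $k$-edge-connected graph may have cut vertices. Indeed, deleting one vertex lowers the connectivity by at most one, but it can lower the edge-connectivity by any amount. The extension was studied by Yang and Tian~\cite{YT}.

\begin{problem}\label{problem}
Given $k\ge2$ and a tree $T$, determine the least $d$ such that every $k$-edge-connected graph $G$ with $\delta(G)\ge d$ contains a copy $T'$ of $T$ for which $G-V(T')$ is $k$-edge-connected.
\end{problem}

\begin{theorem}[Yang and Tian~\cite{YT}]\label{yangtian}
Let $G$ be a $k$-edge-connected graph.
\begin{enumerate}
\item[(i)] If $\delta(G)\ge k+2$, then $G$ has an edge $uv$ such that $G-\{u,v\}$ is $k$-edge-connected.
\item[(ii)] If $T$ is a tree of order $m$ and $\delta(G)>4(k+m)^2$, then $G$ contains a copy $T'$ of $T$ such that $G-V(T')$ is $k$-edge-connected.
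\end{enumerate}
\end{theorem}

As far as we know, (ii) is the best previous bound for general $k$ and $T$. Our main result solves Problem~\ref{problem}: the answer is $k+|V(T)|$.

\begin{theorem}\label{main}
Let $T$ be a tree of order $m$. Every $k$-edge-connected graph $G$ with $\delta(G)\ge k+m$ contains a copy $T'$ of $T$ such that $G-V(T')$ is $k$-edge-connected. Moreover, $T'$ can be chosen to avoid any one prescribed vertex.
\end{theorem}

The following example shows that the bound cannot be lowered for any $k\ge2$ and any $T$, even for large graphs of higher edge-connectivity. Take two or more copies of $K_{k+m}$ that share one vertex $u$ and are otherwise disjoint. The resulting graph is $(k+m-1)$-edge-connected and has minimum degree $k+m-1$. If a copy of $T$ contains $u$, then its deletion disconnects the graph. If it avoids $u$, then it lies in one of the cliques, and its deletion leaves a vertex of degree $k-1$. For $k=1$, the theorem of Diwan and Tholiya shows that minimum degree $m$ is already enough.

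Theorem~\ref{main} contains Theorems~\ref{mader} and~\ref{yangtian}, and its proof uses neither. Besides the spider method, we borrow two ideas from~\cite{DT,HL}: to maximize a well-connected part of the graph that avoids a copy of $T$, and to re-embed a part of that copy.

\subsection{Further application to forests and edge deletion}

Clay and Jord\'an~\cite{CJ} recently proved a conjecture of Hasunuma~\cite{Has} on deleting only the {\it edges} of a tree. In particular, every $k$-edge-connected graph with minimum degree at least $k+m-1$ contains a copy of any given tree of order $m$ whose edges can be deleted without destroying $k$-edge-connectivity. See also~\cite{LN} for forests. If the minimum degree is larger by one, then Theorem~\ref{main} allows vertices and edges to be deleted together.

\begin{corollary}\label{forest}
Let $D$ be a forest of order $m$, and let $G$ be a $k$-edge-connected graph with $\delta(G)\ge k+m$. Then $G$ contains a copy $D'$ of $D$ such that $G$ remains $k$-edge-connected after deleting any set of vertices of $D'$ and any set of edges of $G$ with both ends in $D'$.
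\end{corollary}

\section{Preliminaries}

This section fixes the remaining notation and proves two lemmas, one on edge-spiders and one on embedding trees.

For a set $Y\subseteq V(G)$ and a vertex $z$, we write $Y+z$ for $Y\cup\{z\}$ and $Y-z$ for $Y\setminus\{z\}$. The number of neighbors of $z$ in $Y$ is $d(z,Y)$, and $G[Y]$ is the subgraph induced by $Y$. In a rooted tree, a vertex is not counted as its own descendant. We often use the fact that a non-empty graph of minimum degree at least $m-1$ contains every tree of order $m$: the tree can be embedded greedily, with its root at any prescribed vertex.

\subsection{Key lemma for the proof of Theorem~\ref{rooted}}

Fix a graph $G$, a non-empty set $R\subseteq V(G)$ and an integer $k\ge1$. We say that a set $Y\subseteq V(G)$ {\it supports} a set $X$ if $R\subseteq X\subseteq Y$ and every set $S\subseteq Y\setminus R$ that meets $X$ is left by at least $k$ edges of $G[Y]$. We shall use the following properties.
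\begin{enumerate}
\item[(S1)] If $Y$ supports $X$, then so does every superset of $Y$.
\item[(S2)] $Y$ supports itself if and only if $G[Y]$ is $k$-edge-connected to $R$.
\item[(S3)] If $Y$ supports $X$, and $G[Y]$ has a $k$-edge-spider from $z$ to $X$, then $Y$ supports $X+z$.
\end{enumerate}
The first two are immediate. For (S3), note that if $S$ contains $z$ and misses $X$, then every leg has an edge leaving $S$.

Let $X\subseteq F$ and $z\notin F$. We call $F$ {\it full for $(z,X)$} if $G[F+z]$ has a $d(z,F)$-edge-spider from $z$ to $X$. Every edge from $z$ to $F$ is then the first edge of a leg. The set $X$ itself is full for $(z,X)$, with single edges as legs. (A spider with no legs is allowed.)

\begin{lemma}\label{key}
Let $R\subseteq X\subseteq F\subseteq Y\subseteq V(G)$ and $z\in V(G)\setminus Y$. Suppose that $F$ is full for $(z,X)$ and $d(z,F)\le k$. Then there is a set $F'$ with $F\subseteq F'\subseteq Y$ that is full for $(z,X)$ and satisfies one of the following:
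\begin{enumerate}
\item[(a)] $d(z,F')=k$;
\item[(b)] $d(z,F')<k$, and $F'+z$ supports every set that is supported by $Y+z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the full sets $F'$ with $F\subseteq F'\subseteq Y$ and $d(z,F')\le k$, choose a maximal one, and put $j=d(z,F')$. We may assume that $j<k$, and we prove (b).

Take a $j$-edge-spider from $z$ to $X$ in $G[F'+z]$, and direct its legs away from $z$. Form the usual residual digraph on $Y+z$: an edge on a leg gives one arc, opposite to the direction of the leg, and every other edge of $G[Y+z]$ gives arcs in both directions. Let $U$ be the set of vertices reachable from $z$ in this digraph, and let $K=(Y+z)\setminus U$.

We first show that $U\cap X=\emptyset$. Otherwise, let $P$ be a shortest directed path from $z$ to $X$. The arcs leaving $z$ go exactly to its neighbors in $Y\setminus F'$. Since $P$ is shortest, it contains exactly one of these neighbors. Thus $F''=F'\cup(V(P)-z)$ satisfies $d(z,F'')=j+1$. Now delete from the legs the edges that $P$ traverses backwards, and add the other edges of $P$ with their directions on $P$. In the resulting oriented subgraph of $G[F''+z]$, the vertex $z$ has out-degree $j+1$ and in-degree $0$, and every vertex outside $X+z$ has equal in- and out-degree. This subgraph contains a $(j+1)$-edge-spider from $z$ to $X$. Hence $F''$ is full, contrary to the maximality of $F'$.

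No arc leaves $U$, so every edge between $U$ and $K$ lies on a leg and is directed from $U$ to $K$. Since $z\in U$ and $X\subseteq K$, we obtain the following.
\begin{equation}\label{cut}
\text{There are exactly $j$ edges between $U$ and $K$, one on each leg.}
\end{equation}
In particular, every neighbor of $z$ in $K$ lies on a leg, and therefore in $F'$. It follows that $F'\cup K$ is full and $d(z,F'\cup K)=j$. By maximality, $K\subseteq F'$.

Let $X'$ be supported by $Y+z$. The set $U$ misses $R$ and is left by only $j<k$ edges of $G[Y+z]$. Hence $X'\cap U=\emptyset$, and so $X'\subseteq K\subseteq F'$. Let $S\subseteq(F'+z)\setminus R$ be a set meeting $X'$, and define
\[
S^*=\begin{cases}(S\cap K)\cup U&\text{if }z\in S,\\ S\cap K&\text{if }z\notin S.\end{cases}
\]
Then $S^*$ misses $R$ and meets $X'$, so at least $k$ edges of $G[Y+z]$ leave $S^*$. We assign to them distinct edges of $G[F'+z]$ leaving $S$.

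An edge with both ends in $K$ is assigned to itself. Any other edge $e$ leaving $S^*$ joins $U$ to a vertex $y\in K$, and exactly one of $z$ and $y$ belongs to $S$. Consider the part from $z$ to $y$ of the leg through $e$. It lies in $G[F'+z]$ and has an edge leaving $S$, which we assign to $e$. By~\eqref{cut}, this edge has an end in $U$, and different edges $e$ lie on different legs. So all the assigned edges are distinct, and $F'+z$ supports $X'$.
\end{proof}

\subsection{Moving a tree away from a vertex}

The next lemma is of the same kind as the embedding arguments in~\cite{DT,HL}. We give a full proof of the form that we need.

\begin{lemma}\label{move}
Let $T$ be a tree of order $m$, and let $H$ be a graph of order greater than $m$ that contains a copy of $T$. Let $L$ be the set of vertices that belong to every copy of $T$ in $H$. If every vertex outside $L$ has degree at least $m$ in $H$, then $L=\emptyset$.
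\end{lemma}

\begin{proof}
Suppose that $L\ne\emptyset$. We use the following observation twice.
\begin{itemize}
\item[$(*)$] A copy of a tree of order at most $m-1$ can be extended by a pendant edge at any of its vertices outside $L$, in such a way that the new vertex differs from one prescribed vertex.
\end{itemize}
Indeed, at most $m-1$ of the at least $m$ neighbors are forbidden.

Call a triple $(T_0,p,B)$ a {\it handle} if $T_0$ is a copy of $T$, the vertex $p\in V(T_0)$ has a neighbor outside $T_0$, and $B$ is the vertex set of a component of $T_0-p$ that meets $L$. Suppose that no handle exists, and take any copy $T_0$. A vertex of $T_0$ with a neighbor outside $T_0$ must then be the only element of $L$. So $H-V(T_0)$ has minimum degree at least $m-1$ and contains a copy of $T$, contrary to $L\ne\emptyset$.

Choose a handle $(T_0,p,B)$ with $|B|$ minimum. Root $T_0$ at $p$, and put $Z=V(H)\setminus V(T_0)$. A {\it chain} is a sequence $q_0,a_1,q_1,\dots,a_r,q_r$ with $r\ge0$ and $q_0\in Z$ such that, for each $i\ge1$, the vertex $a_i\in B$ is adjacent to $q_{i-1}$ in $H$ and $q_i$ is a descendant of $a_i$ in $T_0$. Let $Q$ be the set of last vertices of chains. Then $Z\subseteq Q\subseteq Z\cup B$.

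We claim that $Q\cap L=\emptyset$. Take a shortest chain $q_0,a_1,\dots,a_r,q_r$ ending at a given vertex of $Q$, and let $B_i$ be the component of $T_0-a_i$ containing $q_i$. For $h<i$ we have $q_i\notin V(B_h)$, since otherwise the chain could be shortened. Hence also $a_i\notin V(B_h)$. We construct embeddings $\varphi_0,\dots,\varphi_r$ of $T_0$ into $H$ such that the image of $\varphi_i$ misses $q_i$, and $\varphi_i$ fixes every vertex outside $B_1\cup\dots\cup B_i$.

Let $\varphi_0$ be the identity, and suppose that $\varphi_{i-1}$ is given. It fixes $a_i$ and $q_i$, and the neighbor $q_{i-1}$ of $a_i$ is outside its image. Since $|V(B_i)|<|B|$, the choice of the handle shows that $\varphi_{i-1}(B_i)$ misses $L$. Keep $\varphi_{i-1}$ on $T_0-V(B_i)$. The image of this part contains $L$, so every vertex that we add to it lies outside $L$. Map the root of $B_i$ to $q_{i-1}$, and embed the rest of $B_i$ by $(*)$, avoiding $q_i$. This defines $\varphi_i$. The image of $\varphi_r$ misses $q_r$, and the claim follows.

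Let $N$ be the set of vertices in $B\setminus Q$ that have a neighbor in $Q$, and let $s$ be the number of vertices of $B$ without children. All descendants of a vertex of $N$ lie in $Q$. Thus no vertex of $N$ is a descendant of another, and $|N|\le s$. A vertex of $Q$ has degree at least $m$, and its neighbors outside $Q$ lie in $(V(T_0)\setminus B)\cup N$. Therefore
\[
\delta(H[Q])\ge m-(m-|B|)-s=|B|-s.
\]

Fix $\ell\in L\cap B$. We keep $T_0-B$ and embed $T_0[B]$ anew, starting by mapping its root to a neighbor of $p$ in $Z$. If $|B|=1$, this already gives a copy of $T$ missing $\ell$. Otherwise, the $|B|-s$ vertices of $B$ that have children form a subtree containing the root, and we embed this subtree greedily into $H[Q]$. The remaining $s$ vertices are leaves whose parents have been mapped into $Q$. We add them by $(*)$, avoiding $\ell$. In either case a copy of $T$ misses $\ell\in L$, a contradiction.
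\end{proof}

\section{Proofs}

\subsection{Proof of Theorem~\ref{rooted}}

Call a pair $(X,Y)$ {\it feasible} if $Y$ supports $X$ and $G-Y$ contains a copy of $T$. The pair $(R,R)$ is feasible. Fix an inclusion-wise maximal set $X$ among the first entries of feasible pairs. Let $\mathcal Y$ be the family of all sets $Y$ of minimum size for which $(X,Y)$ is feasible. We distinguish two cases according to the common size of its members.

\medskip\noindent
{\bf Case 1:} $|V(G)\setminus Y|=m$ for $Y\in\mathcal Y$.

\smallskip
Take $Y\in\mathcal Y$. Then $V(G)\setminus Y$ is the vertex set of a copy $T'$ of $T$ in $G-R$. By (S2), it suffices to show that $X=Y$.

Suppose that there is a vertex $z\in Y\setminus X$. By (S3) and the maximality of $X$, the graph $G[Y]$ has no $k$-edge-spider from $z$ to $X$. In particular, $d(z,X)<k$. Apply Lemma~\ref{key} with $F=X$ and with $Y-z$ in place of $Y$. Alternative (a) is impossible, so we obtain a set $F'\subseteq Y-z$ such that $d(z,F')<k$ and $F'+z$ supports $X$. On the other hand, $d(z,Y)\ge(k+m)-m=k$. Hence $F'+z$ is a proper subset of $Y$. Since $(X,F'+z)$ is feasible, this contradicts the minimality of $|Y|$.

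\medskip\noindent
{\bf Case 2:} $|V(G)\setminus Y|>m$ for $Y\in\mathcal Y$.

\smallskip
We show that $X$ can be enlarged, so that this case does not occur.

\begin{claim}\label{c1}
Let $Y\in\mathcal Y$ and $z\notin Y$, and suppose that $G-(Y+z)$ contains a copy of $T$. Then $d(z,Y)\le k$. Moreover, there is a set $F\subseteq Y$ that is full for $(z,X)$ such that $d(z,F)<k$ and $F+z$ contains a member of $\mathcal Y$.
\end{claim}

\begin{proof}
If $G[Y+z]$ had a $k$-edge-spider from $z$ to $X$, then $(X+z,Y+z)$ would be feasible by (S1) and (S3). So there is no such spider, and $d(z,X)<k$. Lemma~\ref{key}, started from the full set $X$, now gives a full set $F\subseteq Y$ such that $d(z,F)<k$ and $F+z$ supports $X$. The pair $(X,F+z)$ is feasible, and hence $|F|\ge|Y|-1$. Consequently $d(z,Y)\le d(z,F)+1\le k$. Finally, either $F=Y$, or $|F+z|=|Y|$ and $F+z\in\mathcal Y$.
\end{proof}

\begin{claim}\label{c2}
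The hypothesis of Claim~\ref{c1} holds for all $Y\in\mathcal Y$ and all $z\notin Y$.
\end{claim}

\begin{proof}
Let $H=G-Y$, and let $L$ be the set of vertices lying in every copy of $T$ in $H$. By Claim~\ref{c1}, each vertex of $H$ outside $L$ has at most $k$ neighbors in $Y$, and so it has degree at least $m$ in $H$. Since $|V(H)|>m$, Lemma~\ref{move} gives $L=\emptyset$.
\end{proof}

Call a set $A\subseteq V(G)$ an {\it extension} if it contains a member of $\mathcal Y$ and supports $X+v$ for some vertex $v\notin X$. Here we do not require $G-A$ to contain a copy of $T$. As $G$ is $k$-edge-connected to $R$, the set $V(G)$ is an extension.

\begin{claim}\label{c3}
Let $A$ be an extension, let $Y\in\mathcal Y$ with $Y\subseteq A$, and let $z\in A\setminus Y$. Then there is an extension $A'\subseteq A$ with $d(z,A')\le k$.
\end{claim}

\begin{proof}
Let $A$ support $X+v$, where $v\notin X$. Take the set $F\subseteq Y$ given by Claims~\ref{c1} and~\ref{c2}. Apply Lemma~\ref{key} to $F$, with $A-z$ in place of $Y$, and put $A'=F'+z$. Then $d(z,A')\le k$. Since $F+z\subseteq A'$, the set $A'$ contains a member of $\mathcal Y$, and in particular it supports $X$. If (a) holds, then $A'$ supports $X+z$ by (S3). If (b) holds, then $A'$ supports $X+v$. In both cases $A'$ is an extension.
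\end{proof}

Let $A^*$ be an extension of minimum size. Apply Claim~\ref{c3} to $A=V(G)$, any $Y\in\mathcal Y$ and any $z\notin Y$. Since $z$ has degree greater than $k$, the resulting extension is a proper subset of $V(G)$. Thus $A^*\ne V(G)$.

Now let $z$ be any vertex outside $A^*$. The set $A^*+z$ is an extension, and it contains a member of $\mathcal Y$ that misses $z$. By Claim~\ref{c3}, there is an extension $A'\subseteq A^*+z$ with $d(z,A')\le k$. Since $|A'|\ge|A^*|$, at most one vertex of $A^*+z$ is missing from $A'$. Therefore $d(z,A^*)\le k+1$.

It follows that $G-A^*$ is non-empty and
\[
\delta(G-A^*)\ge(k+m)-(k+1)=m-1.
\]
So $G-A^*$ contains a copy of $T$, and $(X+v,A^*)$ is feasible for some $v\notin X$. This contradicts the maximality of $X$, and Theorem~\ref{rooted} is proved.\qed

\subsection{Proof of Theorem~\ref{main}}

Let $r$ be the prescribed vertex, and put $R=\{r\}$. Then $G$ is $k$-edge-connected to $R$. The graph $G-r$ has minimum degree at least $k+m-1\ge m$, so it contains a copy of $T$. Theorem~\ref{rooted} gives a copy $T'$ avoiding $r$ such that $G-V(T')$ is $k$-edge-connected to $R$. This graph has at least $k+1\ge2$ vertices, and one side of each of its edge cuts misses $r$. Hence it is $k$-edge-connected.\qed

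\subsection{Proof of Corollary~\ref{forest}}

Add edges to $D$ to obtain a tree $T$ of order $m$. Let $T'$ be the copy given by Theorem~\ref{main}, and let $D'\subseteq T'$ be the corresponding copy of $D$. Every vertex of $D'$ has at least $(k+m)-(m-1)=k+1$ neighbors outside $D'$. Therefore each graph described in the corollary has a spanning subgraph that is obtained from the $k$-edge-connected graph $G-V(T')$ by adding vertices, each joined to at least $k$ of its vertices. Such a graph is $k$-edge-connected.\qed

\end{document}
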